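\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cW{\mathcal{W}}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\VV{\mathbb{V}}
\newcommand\oM{\overline{M}}
\newcommand\oD{\overline{\Delta}}
\newcommand\bz{\mathbf{z}}
\newcommand\GL{\mathrm{GL}_2^+(\RR)}
\newcommand\res{\operatorname{res}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
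\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Principal boundary of orbit closures]{Principal boundary of orbit closures and linear subvarieties of strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Chen and Q.~Chen expressed the Eskin-Masur-Zorich principal boundary of a stratum of holomorphic differentials by twisted differentials. We extend their description to all linear subvarieties of all strata, and to configurations that need not be generic or parallel. For subvarieties with real equations, which include all $\GL$-orbit closures and the strata of quadratic differentials, we determine which configurations can be shrunk. The saddle connections in any direction on any surface can be collapsed along a straight segment in the subvariety, and their configurations form finitely many polyhedral cones. For a generic configuration in an orbit closure the degenerate components can have any genus, but their differential always has an elementary primitive.
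\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An abelian differential turns a Riemann surface into a flat surface with cone points at its zeros. Such a surface degenerates when some of its saddle connections become short compared with the others. Eskin-Masur-Zorich (\cite{EMZ}) classified the configurations of parallel saddle connections on a generic surface in a stratum of holomorphic differentials. The surfaces that remain after one configuration is shrunk form the \emph{principal boundary}, whose volumes compute Siegel-Veech constants. Masur-Zorich (\cite{MZ}) classified the configurations for quadratic differentials.

D.~Chen and Q.~Chen (\cite{CC}) found the corresponding algebraic limits. For every generic configuration in a stratum of holomorphic abelian differentials they described the principal boundary by twisted differentials, and they worked out several quadratic configurations as examples. Lee (\cite{Lee}) and Lee-Wong (\cite{LW}) extended this description to meromorphic strata with residue conditions.

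These works start from a list of the generic configurations and from surgeries adapted to each of them. Neither is available for a general $\GL$-orbit closure. Mirzakhani-Wright, Chen-Wright, Benirschke and Benirschke-Dozier-Grushevsky (\cite{MW, CW, Ben, BDG}) determined the equations of an orbit closure at a given boundary point, and boundary points can be produced by deforming cylinders (\cite{WCyl, AW}). Here we start instead from the saddle connections of a given surface, and ask whether they can be shrunk and what the limit is.

A \emph{linear subvariety} is a closed algebraic subvariety of a stratum that is locally a finite union of linear subspaces in period coordinates. It is \emph{real} if these subspaces are defined over $\RR$. Orbit closures in holomorphic strata are real linear subvarieties (\cite{EMM, Filip2}). So are strata with real residue conditions and the loci of canonical covers of quadratic differentials. Canonical covers of $k$-differentials give linear subvarieties with complex equations.

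\subsection*{Main Result} {\em Let $M$ be a linear subvariety of a stratum of holomorphic or meromorphic differentials.
\begin{enumerate}
\item For every configuration $\cC$, the limits obtained by shrinking $\cC$ in $M$ are exactly the multi-scale differentials in the closure of $M$ whose lowest level is an explicit differential $(R,\eta_R)$, attached as prescribed by $\cC$. Every boundary point comes from a unique configuration.
\item If $M$ is real, then on every surface of $M$ the saddle connections in any given direction can be collapsed along a straight segment in $M$, with no further degeneration. More generally, their lengths can be moved to any nonnegative values allowed by the linear equations of $M$.
\item If $M$ is real, its configurations of parallel saddle connections form finitely many polyhedral cones. These cones determine all configurations, parallel or not, whose principal boundary is nonempty.
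\item An orbit closure has finitely many generic configurations, and for each of them $\eta_R = dF+\sum c_j\, df_j/f_j$ with meromorphic functions $F$, $f_j$.
\end{enumerate}}
\smallskip

Part (1) is Theorem~\ref{thm:boundary}, part (2) is Theorem~\ref{thm:collapse}, part (3) consists of Theorems~\ref{thm:finite} and~\ref{thm:criterion}, and part (4) consists of Corollary~\ref{cor:generic} and Theorem~\ref{thm:elementary}. The main result of \cite{CC} is the case of a generic configuration in a full holomorphic stratum. Part (1) is close to what can be extracted from \cite{Ben, BDG}. We prove it directly, with the tools needed for the other parts, which are the main contribution.

Part (2) is a counterpart for saddle connections of Wright's cylinder deformation theorem (\cite{WCyl}). Part (3) extends the finiteness of ratios of circumferences of generically parallel cylinders, due to Mirzakhani-Wright (\cite{MW}). Part (4) replaces the rationality of $R$ found in \cite{CC}, which fails in general: every curve over $\overline{\QQ}$ occurs as $R$. We also describe the principal boundary of every Masur-Zorich configuration, where $R$ can have genus one (Theorem~\ref{thm:quad}).

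Three ideas are borrowed. Dozier (\cite{Dozier}) observed that a linear subvariety has finitely many tangent spaces over a sector at the boundary. Deformations that keep the horizontal foliation fixed were studied in strata by Minsky-Weiss (\cite{MiWe}). The cores and the half-plane decompositions of meromorphic differentials come from \cite{Boissy, HKK, Tahar}, and half-planes are also how $R$ is built in \cite{CC}. Our method is to stretch a surface vertically until it is close to the boundary. There the deformation we want is represented by a closed form that is explicit near the horizontal saddle connections and small elsewhere.

We recall the limit objects. A \emph{twisted differential} (\cite{BCGGM1}) on a pointed stable curve consists of a nonzero meromorphic differential on each component. Its orders at the markings are prescribed, and its two orders at each node add up to $-2$. The components are arranged in levels, which we number $0,\ldots,L$ from top to bottom. A node within a level has simple poles with opposite residues, and any other node has its pole on the lower branch. The \emph{global residue condition} concerns each connected component of the part of the curve above a level. If that component contains no marked pole, the residues at the nodes joining it to this level add up to zero. A \emph{multi-scale differential} is such an object, up to scaling each level, together with a prong-matching chosen from a finite set. These form a compact algebraic orbifold $\Xi$ that contains the projectivized stratum as the complement of a normal crossing divisor (\cite{BCGGM3}).

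Section~\ref{sec:conf} introduces configurations, and Section~\ref{sec:boundary} describes their principal boundary. Sections~\ref{sec:collapse} and~\ref{sec:finite} prove the collapsing and finiteness theorems. Section~\ref{sec:generic} treats generic configurations in orbit closures, and Section~\ref{sec:quad} treats quadratic differentials.

\subsection*{Notation}
A surface in the stratum $\cH(\mu)$ is written $C$ or $(C,\omega)$. Its markings of nonnegative order are called zeros and form a nonempty set $Z$, and its poles form a set $P$. We replace a linear subvariety $M$ by its normalization, so that every point has one tangent space $T_CM\subset H^1(C\setminus P,Z;\CC)$. We write $\oM$ for the normalization of the closure of $\PP M$ in $\Xi$. The matrix $\operatorname{diag}(1,\tau)$ is denoted by $D_\tau$. For $\tau>0$ it preserves every real linear subvariety together with its tangent spaces. A closed form is locally the differential of a Lipschitz function, and $\|\alpha\|$ is its pointwise operator norm in the flat metric.

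\section{Configurations of saddle connections}
\label{sec:conf}

\subsection{Convex collections}
The flat metric on $C\setminus P$ is complete and nonpositively curved. Hence every path is homotopic, relative to its endpoints, to a unique geodesic, which is no longer than the path. If the endpoints are zeros, this geodesic is a chain of saddle connections.

Let $K\subsetneq C$ be a nonempty union of finitely many saddle connections with disjoint interiors, and possibly of triangles bounded by them. The boundary components of a regular neighborhood of $K$ are its \emph{boundary circles}. We call $K$ \emph{convex} if the following conditions hold:
\begin{itemize}
\item Every exterior angle, that is, every angle of $C\setminus K$ at a vertex of $K$, is at least $\pi$.
\item If all exterior angles along a boundary circle equal $\pi$, then the adjacent component of $C\setminus K$ is a finite or half-infinite cylinder.
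\end{itemize}
By the first condition, a geodesic that is homotopic into $K$ relative to its endpoints lies in $K$.

The \emph{configuration} $\cC$ of a convex $K$ consists of the germ of $\omega$ along $K$, up to a constant factor, and the oriented homeomorphism type of the marked pair $(C,K)$. It is \emph{parallel} if $K$ is a graph of parallel saddle connections. In that case we take them to be horizontal and write $G$ for $K$. The union $G(C)$ of all horizontal saddle connections of $C$ is convex whenever it is nonempty.

For a boundary circle $b$ with exterior angles $\theta$, define the integer $\kappa_b\geq 0$ by $\sum(\theta-\pi)=2\pi\kappa_b$. For a component $Y$ of $C\setminus K$ whose markings have orders $m_i$, the Gauss-Bonnet formula gives
\begin{equation}\label{eq:GB}
\sum_{b\subset Y}(\kappa_b-1)+\sum m_i=2g(Y)-2 .
\end{equation}
Thus $Y$ is never an unmarked disc. If it is an unmarked annulus, it is a finite cylinder. If it is a once-marked disc, the marking is a pole of order $\kappa_b+1$. We denote the remaining components by $Y_j$. All their boundary circles have $\kappa_b>0$. We also use the word configuration for abstract data with these properties, without assuming that they come from a flat surface.

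\subsection{The meromorphic differential of a configuration}
Attach a perpendicular infinite half-strip to each side of an edge of $K$ that faces $C\setminus K$. At each exterior angle $\theta$, fill the gap between the two adjacent half-strips with an infinite sector of angle $\theta-\pi$. The result is the flat surface of a meromorphic differential $\eta_R$ on a compact, possibly disconnected, Riemann surface $R$. Its zeros are the vertices of $K$. Each boundary circle $b$ gives a pole $q_b$ of order $\kappa_b+1$, around which the period is $\int_b\omega$.

The complement $R^\circ$ of the poles retracts onto $K$, so all saddle connections of $R$ lie in $K$. Conversely, a differential whose components are stable and have poles arises in this way from a unique $K$, called its \emph{core} (\cite{HKK, Tahar}).

Let $R^\rho$ be the open $\rho$-neighborhood of $K$ in $R^\circ$, and let $|K|$ be the total length of the edges. Let $\delta(C,K)\in(0,\infty]$ be the infimum of the lengths of the saddle connections of $C$ not contained in $K$.

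\begin{lemma}\label{lem:embed}
If $\delta(C,K)>2\rho+2|K|$, then the inclusion of $K$ extends to an embedding $R^\rho\to C$ that pulls $\omega$ back to $\eta_R$ and whose image contains no further zeros.
\end{lemma}

\begin{proof}
Call a geodesic leaving $K$ \emph{normal} if it makes an angle of at least $\pi/2$ with $K$. The set $R^\rho\setminus K$ is a disjoint union of normal geodesics of length $\rho$. It suffices to show that in $C$ these meet neither a zero nor each other.

Otherwise one or two of them form a path of length at most $2\rho$ from $K$ to a zero or to $K$. Prolong it along edges of $K$ until both endpoints are zeros, and pull it tight. The resulting saddle connections lie in $K$ by hypothesis. So the path ends in $K$ and is homotopic into $K$. But in the universal cover of $C\setminus P$ a lift of a component of $K$ is convex. A normal geodesic therefore never returns to it, and two normal geodesics leaving it never meet. This is a contradiction.
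\end{proof}

The same argument identifies each once-marked disc of $C\setminus K$ with the corresponding end of $R$.

\subsection{The principal boundary}
A multi-scale differential has \emph{type} $\cC$ if it satisfies the following conditions:
\begin{itemize}
\item The normalization of its lowest level is $(R,\eta_R)$, up to scale.
\item The two poles coming from a finite cylinder are glued to a node. The pole coming from a once-marked disc is that marking.
\item The connected components $C_j$ of the union of the higher levels correspond to the $Y_j$. The curve $C_j$ has arithmetic genus $g(Y_j)$, carries the markings of $Y_j$, and meets $R$ at the poles $q_b$ with $b\subset Y_j$.
\end{itemize}
Let $\Delta(\mu,\cC)$ be the set of those for which the $C_j$ are smooth and lie on a single level. Then $\eta_{C_j}$ has a zero of order $\kappa_b-1$ at $q_b$.

A \emph{shrinking sequence} for $\cC$ is a sequence of surfaces $(C_n,\omega_n)$ containing $K$ with configuration $\cC$, scaled so that the germ along $K$ is fixed, such that $\delta(C_n,K)\to\infty$. Let $\oD(M,\cC)\subset\oM$ be the set of limit points of shrinking sequences in $M$. The \emph{principal boundary} $\Delta(M,\cC)$ is the part of $\oD(M,\cC)$ over $\Delta(\mu,\cC)$, where nothing but $K$ degenerates.

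\begin{example}\label{ex:CC}
A configuration of type I in \cite{EMZ, CC} has two vertices, $p$ edges and $p$ boundary circles, so $R\cong\PP^1$. The $i$-th circle has exterior angles $2\pi(a_i'+1)$ and $2\pi(a_i''+1)$. It gives a pole of order $a_i'+a_i''+2$ without residue. For a configuration of type II each component of $G$ has one vertex, and the components of $R$ are the rational curves of types (i), (ii) and (iii) in \cite{CC}.
\end{example}

\section{Principal boundary of linear subvarieties}
\label{sec:boundary}

\subsection{Sectors}
We use the following local description from \cite{BCGGM3}. A point $p\in\Xi$ with level differentials $\eta_0,\ldots,\eta_L$ has a polydisc chart in which the boundary is $\{t_1\cdots t_N=0\}$. The chart carries a family of pointed stable curves. Near a node $e$ the family is a \emph{neck} $\{zz'=\sigma_e,\ |z|,|z'|<1\}$, where $\sigma_e$ is a monomial in the $t_i$.

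The smooth fibers carry differentials $\omega$. There are Laurent monomials $T_i$, with $T_{i+1}/T_i$ vanishing at $p$, such that $\omega/T_i$ extends to level $i$ and equals $\eta_i$ there. We scale $\omega$ so that $T_L=1$, and take the chart so small that $|T_i|\geq1$. On a neck, or on a disc $|z|<1$ around a marked pole,
\begin{equation}\label{eq:neck}
\omega=T_i\,z^{-\kappa}\,h\,\frac{dz}{z}.
\end{equation}
Here $z$ is the coordinate on a branch with a pole, $i$ is the level of that branch, $\kappa+1$ is the order of the pole, and $h$ is holomorphic and nonzero. By shrinking these neighborhoods and the chart, we make $h$ as close to a constant as needed.

We say that surfaces $C_n$ \emph{tend to} a twisted differential $\eta$ if the following holds. There are constants with $T_{i+1,n}/T_{i,n}\to0$, and embeddings $j_n$ of an exhaustion of the complement of the nodes and markings, inverse to pinching a multicurve of $C_n$, such that $j_n^*\omega_n/T_{i,n}\to\eta_i$ locally uniformly on level $i$. This holds when $C_n$ converges to a point of $\Xi$ over $\eta$, and it implies that all limit points lie over $\eta$. Only finitely many points of the compact space $\oM$ lie over $\eta$. Hence we have the following principle.
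\begin{itemize}
\item[$(*)$] A path in $M$ that tends to $\eta$ converges in $\oM$. If $A_n\subset M$ are connected, if every sequence $C_n\in A_n$ tends to $\eta$, and if one such sequence converges to $p$, then all of them converge to $p$.
\end{itemize}

A \emph{sector} is the part of a smaller open polydisc where all $t_i$ are nonzero and have arguments in given open intervals of length $\pi$. Finitely many sectors cover $\PP\cH(\mu)$. Over a sector the groups $H^1(C\setminus P,Z;\CC)$ are identified with one space $H$, on which we fix a norm $|\cdot|$.

\begin{lemma}[\cite{Dozier}]\label{lem:tangent}
Over a sector, only finitely many subspaces of $H$ occur as $T_CM$.
\end{lemma}

\begin{proof}
Since $M$ is algebraic, the smooth locus of its image meets the sector in a relatively compact semianalytic set. This set has finitely many connected components, and the tangent space is constant on each. Every branch at a singular point contains smooth points.
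\end{proof}

Call a sequence in $M$ \emph{steady} if it converges in $\oM$, lies in one sector at its limit, and has constant tangent space. Every sequence has a steady subsequence.

\subsection{Deformation by closed forms}

\begin{lemma}\label{lem:forms}
Over a sector there are a constant $c$ and closed forms $\alpha_C(v)$ representing the classes $v\in H$, with the following properties. They vanish near $Z$, and they are real when $v$ is real. On level $i$, outside the neighborhoods \eqref{eq:neck},
$$\|\alpha_C(v)\|\leq c\,|v|/|T_i| .$$
In the neighborhoods \eqref{eq:neck},
$$\|\alpha_C(v)\|\leq c\,|v|\,|z|^{\kappa}/|T_i| ,$$
and for $|z|<1/2$ we have $\alpha_C(v)=a\,d\arg z$ with a constant $|a|\leq c|v|$.
\end{lemma}

\begin{proof}
By linearity it suffices to treat one real class $v$. Outside the necks the family is smoothly trivial, by a trivialization that preserves the coordinates near the markings and along the rims of the necks. On one fiber, represent $v$ by a form that vanishes near $Z$ and is a constant multiple of $d\arg z$ on each neighborhood \eqref{eq:neck}. Transport it to the other fibers, using the same multiple of $d\arg z$ on each neck.

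The period over a path changes only by a fixed multiple of the change in $\arg\sigma_e$, for each passage through a neck $e$. Since $\arg\sigma_e$ is bounded on the sector, we can restore the class by adding bounded multiples of $d\chi(|z|)$, where $\chi$ is a fixed function that climbs from $0$ to $1$ inside $(1/2,1)$. The estimates follow by comparing with $\omega/T_i$ and \eqref{eq:neck}.
\end{proof}

Let $\alpha$ be a closed complex form that vanishes near $Z$ and satisfies $\|\alpha\|\leq1/2$. For $0\leq s\leq1$ the local primitives of $\omega+s\alpha$ define a flat surface with the same cone points. Its ends are complete, are quasiconformal to punctured discs, and have unchanged turning numbers, so they are poles of the same orders. We obtain a path $C+s[\alpha]$ in $\cH(\mu)$, which is straight in period coordinates. If $[\alpha]\in T_CM$, the path stays in $M$ with constant tangent space, because $M$ is closed and locally linear.

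\subsection{Degeneration and smoothing}

\begin{proposition}\label{prop:degenerate}
Let $j_n\colon R^{\rho_n}\to C_n$, with $\rho_n\to\infty$, be marked embeddings of the topological type given by $\cC$, such that $j_n^*\omega_n\to\eta_R$ locally uniformly. Suppose that the minimal length of a saddle connection issuing from a zero outside the image tends to infinity. Then every limit point of $C_n$ in $\Xi$ has type $\cC$.
\end{proposition}

\begin{proof}
We may assume that $C_n$ converges. Each component of $R$ contains a saddle connection, so it is stable. Each boundary circle is the core curve of an annulus whose modulus tends to infinity, and by \eqref{eq:GB} it does not bound an unmarked disc. Hence it is pinched in the limit or surrounds a marked pole. The $j_n$ are asymptotically conformal on an exhaustion of $R^\circ$, so the components of $R$ are components of the stable limit. The rest of the curve has the required topological type. Since $\omega_n$ converges on all of $R$ without rescaling, these components lie on one level, whose differential restricts to a multiple of $\eta_R$.

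Suppose that some other component is not above this level, and let $X$ be a lowest one. No node goes down from $X$, so all zeros of $\eta_X$ are markings. By stability $\eta_X$ has a zero and a nonzero relative homology class, hence a saddle connection. This persists on $C_n$ with bounded length, contrary to the hypothesis.
\end{proof}

Near a point of type $\cC$ we regard $R^\circ$ as a subsurface of the smooth fibers, and restrict relative cohomology classes to it.

\begin{proposition}\label{prop:smooth}
Let $C_n$ be a steady sequence in $M$ whose limit $p$ has type $\cC$. Then there is a shrinking sequence $C_n'$ for $\cC$ in $M$ that converges to $p$ and satisfies $T_{C_n'}M|_R=T_{C_n}M|_R$.
\end{proposition}

\begin{proof}
Let $V$ be the common tangent space, and scale $\omega_n$ so that it converges to $\eta_R$ on $R$. The classes $[\omega_n]|_R$ lie in $V|_R$ and converge to $[\eta_R]$. Therefore $[\eta_R]\in V|_R$, and there are $v_n\in V$ with
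$$v_n\to0,\qquad ([\omega_n]+v_n)|_R=[\eta_R].$$
By Lemma~\ref{lem:forms}, $\|\alpha_{C_n}(v_n)\|\to0$ uniformly. So for large $n$ the paths $C_n+sv_n$, $0\leq s\leq1$, exist in $M$, and all their points tend to the twisted differential of $p$. By $(*)$, the surfaces $C_n'=C_n+v_n$ converge to $p$.

For large $n$ the edges and triangles of $K$ persist on $C_n'$. Their holonomy vectors are exactly those on $R$, so $C_n'$ contains $K$ with configuration $\cC$. Fix $\rho$. For large $n$ a saddle connection of length less than $\rho/2$ that issues from $K$ stays in an almost isometric copy of $R^\rho$. It is then homotopic into $K$, hence contained in $K$. Every other zero lies on a higher level, and so has a cone neighborhood whose radius tends to infinity. Thus $\delta(C_n',K)\to\infty$.
\end{proof}

\begin{thm}\label{thm:boundary}
Let $M$ be a linear subvariety and $\cC$ a configuration. Then $\oD(M,\cC)$ is the set of all points of $\oM$ of type $\cC$, and $\Delta(M,\cC)$ is the full preimage of $\Delta(\mu,\cC)$ in $\oM$. Every point of $\oM\setminus\PP M$ lies in $\oD(M,\cC)$ for a unique $\cC$.
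\end{thm}

\begin{proof}
Limits of shrinking sequences have type $\cC$ by Lemma~\ref{lem:embed} and Proposition~\ref{prop:degenerate}. The converse is Proposition~\ref{prop:smooth}. At a boundary point every component of the lowest level has a pole. The core of that level, together with the topology of the rest of the curve, is the unique configuration giving the type of the point.
\end{proof}

\begin{remark}\label{rem:top}
Suppose that $M=\cH(\mu)$ is holomorphic and that $\cC$ occurs on some surface. Stokes' formula on the $Y_j$ and on the cylinders gives all the residue conditions. So the $(C_j,\eta_{C_j})$ range over their entire strata, and by Example~\ref{ex:CC} we recover the description in \cite{CC}. For general $M$ they range over linear subvarieties, whose equations are obtained by restricting those of $M$ to the $C_j$ (\cite{MW, CW, Ben}).
\end{remark}

\section{Collapsing parallel saddle connections}
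\label{sec:collapse}

In this section and the next, $M$ is real. This hypothesis is needed for the existence of limits, since the line spanned by a single differential is a linear subvariety with no boundary.

\subsection{A deformation of $R$}
Consider a parallel configuration with graph $G$, edge set $E$ and length vector $\ell\in\RR_{>0}^E$. Write $R(\ell)$ for $R$ when the lengths vary. Fix $\ell'\in\RR_{\geq0}^E$, and let $S$ be the union of the closed edges on which $\ell'$ vanishes. Let $u\geq-1$ be the function on $G$ equal to $\ell'_e/\ell_e-1$ on the edge $e$.

Cutting $R$ along $G$ and the infinite horizontal separatrices leaves half-planes and half-infinite cylinders. The boundary of a half-plane consists of two rays and a chain of edges $[0,w]$ between them. Let $\varphi(x)=\int_0^xu$, and let $\varpi(x,y)$ be the point of $[0,w]$ closest to
$$\frac{w\,(x+|y|)}{w+2|y|}.$$
On the half-plane put $\beta=d(\varphi\circ\varpi)$, with $\beta=0$ if $w=0$. On a half-infinite cylinder define $\varphi$ in the same way along the boundary, let $\bar u$ be the mean of $u$ there, and put
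$$\beta=\bar u\,dx+d\bigl(\max(1-|y|,0)\,(\varphi(x)-\bar ux)\bigr).$$
These forms vanish near the open rays and restrict to $u\,dx$ on $G$. They therefore glue to a closed real form $\beta$ on $R^\circ$, with periods $\ell'-\ell$ on the edges. It has the following properties.
\begin{itemize}
\item[(B1)] We have $\beta(\partial_x)\geq-1$. The inequality is locally uniformly strict outside $S$ and the cylinders whose boundary lies in $S$.
\item[(B2)] On the half-planes $\|\beta\|=O(1/(1+r))$, where $r$ is the distance to $G$.
\item[(B3)] For $0\leq s<1$ the form $\eta_R+s\beta$ defines the surface $R((1-s)\ell+s\ell')$. For $s=1$ it still makes every half-plane a half-plane, and every cylinder whose boundary is not in $S$ a cylinder, with the edges of $S$ contracted to points.
\end{itemize}
Indeed, $d\varpi$ vanishes outside the region $-|y|\leq x\leq w+|y|$. Inside it $\partial_x\varpi=w/(w+2|y|)$ and $|\partial_y\varpi|\leq w/(w+2|y|)$. On a cylinder $\beta(\partial_x)$ is a convex combination of $u$ and $\bar u$. This proves (B1) and (B2). On each piece a primitive of $\eta_R+s\beta$ preserves $y$, is increasing in $x$, and is affine on every edge, which proves (B3).

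\subsection{Extension to the whole surface}

\begin{proposition}\label{prop:extend}
Let $C_n$ be a steady shrinking sequence in $M$ for a parallel configuration, with limit $p$ and tangent space $V$. Suppose that $\ell'\in\RR^E_{\geq0}$ is the restriction to $G$ of a real class in $V$. For large $n$ there is a closed real form $\beta_n$ on $C_n\setminus P$, with class in $V$, that satisfies the following.
\begin{enumerate}
\item The surfaces $C_{n,s}=(C_n,\omega_n+s\beta_n)$, $0\leq s<1$, form a path in $M$ with constant horizontal foliation. The edges of $G$ have lengths $(1-s)\ell+s\ell'$.
\item If $S$ is empty, the path extends to $s=1$. Otherwise $S$ is convex, and the path converges to a point of $\Delta(M,\cC_S)$, where $\cC_S$ is the configuration of $S$. The same holds for the path $D_\tau C_{n,s}$, for any fixed $\tau>0$.
\item If $\ell'=0$, the endpoints of the paths $C_{n,s}$ converge to $p$. Moreover, $\Re\omega_n+\beta_n$ has positive integral over every horizontal saddle connection outside $G$, oriented from left to right.
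\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction of the form.} Since $V$ is real, it contains $[\Re\omega_n]$, which restricts to $\ell$. So we can fix one real class $v\in V$ with $v|_G=\ell'-\ell$. Put $\alpha_n=\alpha_{C_n}(v)$. The point $p$ has lowest level $R$, so $\omega_n$ differs from the differential of the chart by a factor with a nonzero limit. Define
$$\epsilon(r)=\limsup_{n\to\infty}\ \sup\Bigl\{\|\alpha_n\|(x) : x\in\bigcup_j Y_j,\ \operatorname{dist}(x,G)\geq r\Bigr\}.$$
By Lemma~\ref{lem:forms} this function is bounded, and $\epsilon(r)\to0$ as $r\to\infty$. Indeed, for large $r$ such a point $x$ either lies deep in a neck with $\kappa_b>0$, or lies in a region for which $T_i\to\infty$.

Fix a large $\rho$, and take $n$ so large that $R^{2\rho}$ embeds in $C_n$. Let $N\subset C_n\setminus P$ be the union of $R^{2\rho}$, the finite cylinders and the once-marked discs of $C_n\setminus G$. The form $\beta$ is defined on $N$: the two ends of a finite cylinder have the same $\bar u$, because $\ell'$ comes from a cohomology class. On each finite cylinder add to $\beta$ a form $\psi(y)\,dy$ supported outside $R^\rho$, so that the period over an arc crossing it agrees with $v$. These arcs and the edges of $G$ generate $H_1(N,Z\cap N)$. Hence $\beta-\alpha_n=df_n$ on $N$, where $f_n$ vanishes at the zeros.

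Integrating along $G$ and along normal geodesics, and using (B2), we get
$$\limsup_{n\to\infty}\ \sup_{R^{2\rho}\cap Y_j}|f_n|\leq O(\log\rho)+\int_0^{2\rho}\epsilon(r)\,dr=o(\rho).$$
Let $\chi$ equal $1$ outside the $Y_j$ and on $R^\rho$, equal $0$ on $Y_j\setminus R^{2\rho}$, and be affine in $r$ in between. Set
$$\beta_n=\alpha_n+d(\chi f_n)=(1-\chi)\,\alpha_n+\chi\,\beta+f_n\,d\chi .$$
This form represents $v$ and equals $\beta$ where $\chi=1$. On $Y_j\setminus R^\rho$ each of its three terms is small when $\rho$ is large and $n$ is large in terms of $\rho$. We fix $\rho$ so that $\|\beta_n\|\leq1/2$ there for all large $n$.

\emph{Proof of (1).} A local primitive of $\omega_n+s\beta_n$ is $(x,y)\mapsto(x+s\phi(x,y),y)$, where $\phi$ is Lipschitz and $\partial_x\phi\geq-1$. For $s<1$ it is locally bi-Lipschitz and preserves the horizontal foliation. Cone angles are unchanged. So are the orders of the poles, by (B3) and the bound on $\|\beta_n\|$. The path is straight with direction $v\in V$, so it lies in $M$.

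We also claim that
\begin{equation}\label{eq:long}
\inf_{0\leq s<1}\delta(C_{n,s},G)\longrightarrow\infty \qquad (n\to\infty).
\end{equation}
By Lemma~\ref{lem:embed}, $C_n$ contains $R^{\rho_n}$ with $\rho_n\to\infty$. A saddle connection of $C_{n,s}$ that issues from $G$ and is not in $G$ cannot be homotoped into $G$. So it passes from $\partial R^\rho$ to $\partial R^{\rho_n}$ inside some $Y_j$ or some finite cylinder. A saddle connection that issues from another zero must leave a cone neighborhood in $Y_j\setminus R^\rho$ whose radius on $C_n$ tends to infinity. Lengths in $Y_j\setminus R^\rho$ are at worst halved, and heights in cylinders are unchanged. This proves \eqref{eq:long}.

\emph{Proof of (2).} If $S$ is empty, (B1) shows that the proof of (1) applies to $s=1$. Suppose that $S$ is not empty. The two boundaries of a finite horizontal cylinder adjacent to $S$ have the same $\ell'$-length. If one lies in $S$, then so does the other, and therefore $S$ is convex.

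Fix a large $n$. Along the path the germ of $S$ is scaled by $1-s$, while $\delta(C_{n,s},S)$ is bounded below by \eqref{eq:long}. By Lemma~\ref{lem:embed}, after division by $1-s$ the surfaces contain an exhaustion of the meromorphic differential of $\cC_S$.

Let $Y$ be a component of $C_n\setminus S$ other than a finite cylinder or a once-marked disc. By (B1) the form $\omega_n+\beta_n$ defines a flat structure on $Y$, and it is the locally uniform limit of $\omega_n+s\beta_n$. By (B3), along each boundary circle of $S$ this structure is a cycle of half-discs punctured at their common center. It thus extends to a differential on the closed surface obtained by adding one point for each circle.

Hence the path tends to a twisted differential of type $\cC_S$ whose upper components are smooth and on one level. It converges by $(*)$. All properties used here are preserved by a fixed $D_\tau$, which gives the last assertion.

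\emph{Proof of (3).} Let $s_n\in[0,1)$ be arbitrary. On compact parts of the higher levels of $p$ we have $\beta_n=\alpha_n$ and $\|\alpha_n\|\to0$. On the lowest level we apply \eqref{eq:long} and Lemma~\ref{lem:embed}, with scale $1-s_n$. It follows that $C_{n,s_n}$ tends to the twisted differential of $p$. By $(*)$ the whole paths converge to $p$, and so do their endpoints. Finally, the interior of a horizontal saddle connection outside $G$ lies in some $Y_j$, where $1+\beta_n(\partial_x)>0$.
\end{proof}

\subsection{The collapsing theorem}
For $C\in M$ let $E$ be the edge set of $G(C)$. Define $W_C\subset\RR^E$ to be the space of restrictions to $G(C)$ of the real classes in $T_CM$. It contains the length vector $\ell$.

\begin{thm}\label{thm:collapse}
Let $M$ be a real linear subvariety, and let $C\in M$ have a horizontal saddle connection. For every $\ell'\in W_C\cap\RR^E_{\geq0}$ there is a real class $v\in T_CM$ with $v|_{G(C)}=\ell'-\ell$, such that $C+sv$, $0\leq s<1$, is a path in $M$ with constant horizontal foliation. If $\ell'$ is positive, the path extends to $s=1$. Otherwise it converges to a point of $\Delta(M,\cC_S)$, where $S$ is the union of the edges on which $\ell'$ vanishes. In particular, taking $\ell'=0$, all horizontal saddle connections of $C$ can be collapsed at once.
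\end{thm}

\begin{proof}
Only finitely many saddle connections of $C$ are shorter than a given bound. The map $D_n$ shortens none, and as $n\to\infty$ it makes each nonhorizontal one arbitrarily long. So $C_n=D_nC$ is a shrinking sequence for the configuration of $G(C)$, and $W_{C_n}=W_C$. Pass to a steady subsequence and apply Proposition~\ref{prop:extend} for one large $n$. Since $\beta_n$ is real,
$$D_{1/n}C_{n,s}=(C,\omega+s\beta_n),$$
and $v=[\beta_n]$ is the required class.
\end{proof}

The range of $\ell'$ is optimal, because along any such path the length vector stays in $W_C\cap\RR^E_{\geq0}$.

\begin{corollary}\label{cor:occur}
Let $\cC$ be parallel. Then $\Delta(M,\cC)$ is dense in $\oD(M,\cC)$, and it is nonempty if and only if $\cC$ is the configuration of $G(C)$ for some $C\in M$. Given a shrinking sequence $C_n$ for $\cC$, one can choose this $C$ so that $W_C\otimes\CC=T_{C_n}M|_G$ for some $n$.
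\end{corollary}

\begin{proof}
Density follows from Proposition~\ref{prop:extend}(3), and the ``if'' part from Theorem~\ref{thm:collapse}.

Conversely, let $C_n$ be a shrinking sequence, and let $U_n$ be the space of real classes in $T_{C_n}M$ that vanish on $G$. Replace $C_n$ by $C_n+iu_n$, where $u_n\in U_n$ is so small that the sequence is still shrinking. By avoiding countably many affine hyperplanes of $U_n$, we arrange that every integral homology class with real period is annihilated by $U_n$. Apply Proposition~\ref{prop:extend} with $\ell'=0$ to a steady subsequence. The class $[\Re\omega_n+\beta_n]$ lies in $U_n$ and is positive on any horizontal saddle connection outside $G$. Hence there is none, and $G(C_n)=G$.
\end{proof}

\section{Finiteness of configurations}
\label{sec:finite}

\subsection{Isolated saddle connections}
Call a saddle connection $\gamma$ \emph{isolated} if the perpendicular segments of length $|\gamma|$ issuing from its interior points, on one fixed side, are embedded, pairwise disjoint and free of zeros.

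\begin{lemma}\label{lem:isolated}
Over a sector in a sufficiently small chart, isolated saddle connections represent only finitely many homology classes.
\end{lemma}

\begin{proof}
The classes are integral, so it suffices to prove $|v(\gamma)|=O(|v|)$ for $v\in H$, with a constant depending only on the sector. For $m=1,2,3$ let $B_m$ be the surface obtained by removing the parts $\{|z|,|z'|<e^{-10m}\}$ of the necks and the parts $\{|z|<e^{-10m}\}$ of the polar discs. On level $i$ the area of $B_3$ is $O(|T_i|^2)$. The distance from $B_m$ to the complement of $B_{m+1}$ is at least $c_0|T_i|$ there, for a constant $c_0>0$.

The part of $\gamma$ in level $i$ of $B_2$ has length $O(|T_i|)$. This is clear if $|\gamma|\leq c_0|T_i|$. Otherwise the perpendicular segments of length $c_0|T_i|$ issuing from this part are disjoint and lie in $B_3$, and we compare areas. By Lemma~\ref{lem:forms}, the integral of $\|\alpha_C(v)\|$ over $\gamma\cap B_2$ is therefore $O(|v|)$.

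Call a component of $\gamma\setminus B_1$ that leaves $B_2$ an \emph{excursion}. Each contains an arc of length $c_0|T_i|$ in some level $i$ of $B_2$, so there are boundedly many. It remains to bound the net change of $\arg z$ along an excursion.

Suppose that $\kappa>0$ in \eqref{eq:neck}, and put $\zeta=\log z$. Since $\gamma$ is straight,
$$\arg\dot\zeta=\theta_0+\kappa\Im\zeta-\arg h$$
for a constant $\theta_0$, where $\arg h$ is nearly constant. So there is a family of lines $\Im\zeta=\text{const}$, spaced $2\pi/\kappa$ apart, that $\gamma$ can cross only upward, and another such family that it can cross only downward. Thus $\arg z$ changes by at most $2\pi/\kappa$.

Suppose that $\kappa=0$. Then the excursion lies in a flat cylinder, which is half-infinite or has modulus greater than $2$ when the chart is small. A saddle connection cannot enter a half-infinite cylinder. If it enters a finite one, it crosses it. The perpendicular from the middle of the crossing then returns to $\gamma$ within one circumference, so $\gamma$ is not isolated. Hence this case does not occur.
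\end{proof}

\subsection{Cones of parallel configurations}
A \emph{diagram} $\cG$ is a horizontal configuration whose edge lengths are forgotten, while the orientations of the edges and the angles are kept. The number of edges is at most $\sum_{m_i\geq0}(m_i+1)$, so a stratum has finitely many diagrams. Let $\cW(M,\cG)$ be the set of subspaces $W_C\subset\RR^E$, taken over all $C\in M$ and all identifications of the diagram of $G(C)$ with $\cG$.

\begin{thm}\label{thm:finite}
Let $M$ be a real linear subvariety. For every diagram $\cG$ the set $\cW(M,\cG)$ is finite. The length vectors of the graphs $G(C)$ with diagram $\cG$, for $C\in M$, form exactly the set
$$\bigcup_{W\in\cW(M,\cG)}W\cap\RR^E_{>0}.$$
\end{thm}

\begin{proof}
Cover $\PP\cH(\mu)$ by finitely many sectors to which Lemma~\ref{lem:isolated} applies. Replacing $C$ by $D_nC$ does not change $W_C$, and for large $n$ it makes all edges isolated by Lemma~\ref{lem:embed}. The subspace $W_C$ is determined by the tangent space and the homology classes of the edges. In each sector both range over finite sets, by Lemmas~\ref{lem:tangent} and~\ref{lem:isolated}. The second assertion is Theorem~\ref{thm:collapse} for positive $\ell'$.
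\end{proof}

Two saddle connections are \emph{$M$-parallel} if their periods are proportional on $T_CM$. The configuration of $G(C)$ is \emph{generic} for $M$ if its edges are all $M$-parallel, that is, if $\dim W_C=1$. Outside countably many real hypersurfaces of $M$, any two parallel saddle connections are $M$-parallel. So on almost every surface the configurations in all directions are generic, as in \cite{EMZ, MZ}.

\begin{corollary}\label{cor:generic}
A real linear subvariety $M$ has finitely many generic configurations, and each has nonempty principal boundary. The ratios of lengths of $M$-parallel saddle connections, over all surfaces in $M$, form a finite set.
\end{corollary}

\begin{proof}
Generic configurations come from the lines among the finitely many spaces $W$, and Theorem~\ref{thm:collapse} applies to them. After a rotation, two $M$-parallel saddle connections are edges of $G(C)$ whose coordinates are proportional on $W_C$. Their ratio is then determined by $W_C$.
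\end{proof}

\subsection{Configurations that are not parallel}
The vertical separatrices cut $R(\ell)$ into half-planes and one infinite strip for each edge. Let $\bz\in\CC^E$ have positive real parts. In $R(\Re\bz)$, slide the two sides of each strip so that the edge $e$ acquires holonomy $\bz_e$. This gives a differential $R(\bz)$ that depends continuously on $\bz$ within one stratum, and $D_\tau R(\bz)=R(D_\tau\bz)$. Its core, with the same attaching data as $\cG$, is a configuration $\cC(\cG,\bz)$.

Every configuration has this form. Indeed, rotate $R$ so that it has no vertical saddle connection. Since each component has a pole, the vertical separatrices cut $R$ into half-planes and strips with one zero on each side (\cite{Boissy, HKK}). The saddle connections crossing the strips give $\cG$ and $\bz$.

\begin{thm}\label{thm:criterion}
Let $M$ be a real linear subvariety. Then $\oD(M,\cC(\cG,\bz))$ is nonempty if and only if $\bz\in W\otimes\CC$ for some $W\in\cW(M,\cG)$. In that case $\Delta(M,\cC(\cG,\bz))$ is nonempty as well.
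\end{thm}

\begin{proof}
Let $C_n$ be a shrinking sequence for $\cC(\cG,\bz)$. For fixed $\tau>0$ the surfaces $D_\tau C_n$ form a shrinking sequence for $\cC(\cG,D_\tau\bz)$. Moreover $R(D_\tau\bz)\to R(\Re\bz)$ as $\tau\to0$. So if $\tau_n\to0$ slowly enough, the surfaces $D_{\tau_n}C_n$ satisfy the hypotheses of Proposition~\ref{prop:degenerate} for the parallel configuration $\cC(\cG,\Re\bz)$. The restrictions of their tangent spaces to $R$ contain $\bz$, because $D_\tau$ preserves tangent spaces. Proposition~\ref{prop:smooth} and Corollary~\ref{cor:occur} now give $C\in M$ such that $G(C)$ has diagram $\cG$ and $\bz\in W_C\otimes\CC$.

Conversely, let $\bz\in W\otimes\CC$. By Theorem~\ref{thm:collapse} there is $C\in M$ with diagram $\cG$, lengths $\Re\bz$ and $W_C=W$. By the same theorem with $\ell'=0$, there is a steady shrinking sequence $C_n$ for $\cC(\cG,\Re\bz)$ that converges to a point $p$ of the principal boundary and whose tangent space $V$ restricts to $W\otimes\CC$.

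Let $v\in V$ be small. By Lemma~\ref{lem:forms} the surfaces $C_n+v$ exist in $M$. On the upper level the added form has norm tending to zero. On the lowest level, after passing to a subsequence, it converges to a small form of class $v|_R$. So these surfaces tend to the twisted differential with the same upper level as $p$ and with lowest level $R(\Re\bz+v|_R)$.

Now keep the upper level of $p$ fixed, and let the lowest level be $R(\bz')$, where $\bz'$ ranges over the convex domain
$$\Omega=\{\bz'\in W\otimes\CC:\Re\bz'>0\}.$$
The residue conditions are linear and hold near $\Re\bz$, so they hold on $\Omega$. Since $\Omega$ is simply connected, the choices of prong-matching give finitely many holomorphic maps $\Omega\to\Xi$. The preimages of the closure of $\PP M$ under these maps are analytic, and together they contain a neighborhood of $\Re\bz$. One of them is therefore all of $\Omega$. Its value at $\bz$ gives a point of $\Delta(M,\cC(\cG,\bz))$, by Theorem~\ref{thm:boundary}.
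\end{proof}

\section{Meromorphic differentials of generic configurations}
\label{sec:generic}

Let $M$ be an orbit closure in a holomorphic stratum. Its tangent spaces are defined over a number field $\mathbf k$ (\cite{WField}). Let $\VV$ be their image in the local system $H^1(C;\CC)$. Filip (\cite{Filip1, Filip2}) proved that $\mathbf k$ is totally real, and that every Galois conjugate $\VV^\iota$ underlies a real subvariation of Hodge structure.

Extending the terminology of \cite{CC}, we say that a generic configuration is of \emph{type I} if all residues of $\eta_R$ vanish, and of \emph{type II} otherwise.

\begin{thm}\label{thm:elementary}
For every generic configuration of an orbit closure there are meromorphic functions $F,f_1,\ldots,f_m$ on $R$ and constants $c_j$, with $m\leq[\mathbf k:\QQ]$, such that
$$\eta_R=dF+\sum_{j=1}^m c_j\,\frac{df_j}{f_j}.$$
For type I one has $\eta_R=dF$, and the components of $R$ are defined over $\overline\QQ$.
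\end{thm}

\begin{proof}
Choose $C$ with $\dim W_C=1$ and a limit point $p$ of $D_nC$. Since $\oM$ is normal, $p$ has a chart whose intersection with $\PP M$ is connected. On this intersection consider the flat restriction map
$$\res\colon H^1(C;\CC)\to H^1(R^\circ;\CC).$$
The space $\res(\VV)$ is a quotient of $W_C\otimes\CC$ and contains $[\eta_R]$. As $\res$ is defined over $\QQ$, every $\res(\VV^\iota)$ has dimension at most one.

Take a holomorphic disc in $\oM$ that meets the boundary only at $p$. The $\VV^\iota$ give real substructures of the limit mixed Hodge structure along this disc (\cite{Schmid}). The map $\res$ is a morphism from this structure to the mixed Hodge structure of $R^\circ$. Indeed, it kills the classes dual to the vanishing cycles, it sends the classes that vanish on those cycles into $H^1(R)$, and it sends stable differentials to differentials with at most simple poles.

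The Hodge types of $H^1(R^\circ)$ are $(1,0)$, $(0,1)$ and $(1,1)$. A real substructure of dimension one must have type $(1,1)$. Hence $U=\sum_\iota\res(\VV^\iota)$ consists of classes of differentials with at most simple poles. The space $U$ is defined over $\QQ$ and has dimension at most $[\mathbf k:\QQ]$. It thus has a basis of such differentials with periods in $2\pi i\,\mathbb Z$, and these have the form $df_j/f_j$. For suitable $c_j$ the differential $\eta_R-\sum c_j\,df_j/f_j$ has no absolute periods, so it equals $dF$.

For type I the class $[\eta_R]$ lies both in $U$ and in the weight one part $H^1(R)$, so it vanishes and $\eta_R=dF$. The line $W_C$ is defined over $\mathbf k$, so we may scale the edge lengths into $\mathbf k$. On each component the finite critical values of $F$ then lie in $\mathbf k$, after adding a constant. A cover of $\PP^1$ with algebraic branch points is defined over $\overline\QQ$.
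\end{proof}

\begin{example}
Every smooth projective curve $R$ over $\overline\QQ$ comes from a configuration of type I. By Belyi's theorem (\cite{Belyi}) there is a cover $F\colon R\to\PP^1$, of some degree $d$, branched only over $-1$, $0$ and $1$. Take $d$ copies of a flat torus, slit along a short segment $[-z,z]$, and glue them along $[-z,0]$ and $[0,z]$ according to the monodromy of $F$. Mark all preimages of $-z$, $0$ and $z$. As the torus and $z$ vary, these covers sweep out an orbit closure of dimension three. For general $z$ the saddle connections parallel to the slit are the lifts of its two halves, and all have period $z$. Their configuration is generic, and its differential is $(R,dF)$.
\end{example}

\section{Principal boundary for quadratic differentials}
\label{sec:quad}

Let $\cQ(\mu)$ be a stratum of quadratic differentials of finite area that are not squares. Their canonical double covers $\widehat C$, with all preimages of markings marked, form a real linear subvariety. Its tangent space is the anti-invariant part $H^1_-(\widehat C,\widehat Z;\CC)$. We define the principal boundary of $\cQ(\mu)$ by taking quotients of the limits of these covers.

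Let $G$ be the graph of all horizontal saddle connections of a surface in $\cQ(\mu)$. The construction of Section~\ref{sec:conf} gives a meromorphic quadratic differential $(R,\eta_R)$. A boundary circle with $\sum(\theta-\pi)=\pi k_b$ gives a pole $q_b$ of order $k_b+2$. The configuration now also records which $Y_j$ have trivial holonomy. The generic configurations are the configurations of \^homologous saddle connections in \cite{MZ}.

We use the smoothing theorem of \cite{BCGGM2}, in its multi-scale form (\cite{CMS}): a canonical cover of a twisted quadratic differential that satisfies the abelian residue conditions is a limit of canonical covers of smooth quadratic differentials.

\begin{thm}\label{thm:quad}
The principal boundary of the configuration of $G$ consists of all twisted quadratic differentials obtained as follows:
\begin{itemize}
\item The lowest level is $(R,\eta_R)$, with the two double poles of each cylinder glued together.
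\item For each $Y_j$ attach an arbitrary quadratic differential on a smooth curve $C_j$ of genus $g(Y_j)$. It has the singularities of $Y_j$, has order $k_b-2$ at $q_b$ for $b\subset Y_j$, and is a square exactly when $Y_j$ has trivial holonomy.
\end{itemize}
For a generic configuration, either all components of $R$ are rational, or $R$ is connected of genus one. In the second case it carries a single marking, and the poles $q_b$ have even order and no residue.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:boundary} applied to the covers, every limit has this form, because the preimage of $Y_j$ is disconnected exactly when its holonomy is trivial.

Conversely, given the $C_j$, take their canonical covers and attach them to the cover $\widehat R$ of $R$ in the same pattern as the preimages of the $Y_j$. The residue conditions hold by Stokes' formula on these preimages and on the cylinders. By the smoothing theorem we obtain a point in the closure of the locus of covers. By Theorem~\ref{thm:boundary} it is the limit of a shrinking sequence, whose quotients have the given configuration.

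Suppose now that the configuration is generic. A class on $\widehat R$ without residues is represented by a form that vanishes near the poles, so it extends by zero to $\widehat C$. The anti-invariant relative cohomology of the compact curve $\widehat R$ is therefore contained in the line $W_{\widehat C}\otimes\CC$.

Consider a component of $R$ of genus $g'$, with $n\geq1$ markings and $n'$ poles $q_b$ of odd order. By the Riemann-Hurwitz formula its contribution to this cohomology has dimension
$$2g'+n-1\ \text{ if $\eta_R$ is a square on it},\qquad 2g'+n+n'-2\ \text{ otherwise}.$$
Since the total is at most one, $g'>0$ forces the second case with $g'=n=1$ and $n'=0$. Then $W_{\widehat C}$ is spanned by a class without residues, supported over this component. It contains the length vector, which is positive on every edge. So $R$ is connected and $\eta_R$ has no residues.
\end{proof}

\begin{example}
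The case of genus one, which does not appear among the examples of \cite{CC}, does occur. On the curve $y^2=x^3-x$ consider
$$\eta_R=\frac{x^3\,dx^2}{y^2}=\bigl(d\sqrt{x^2-1}\bigr)^2 .$$
It has a zero of order six at $x=0$ and a pole of order six at infinity. It is not a square, because $x$ is not a square on this curve. On the canonical cover it is the square of an exact differential, whose primitive takes the values $\pm i$ at the two zeros. All periods are thus collinear, and the core is a parallel configuration with one vertex and two edges.

Attach the square of any differential in $\cH(1,1)$ to the pole, at one of its zeros. There are no residues, so the result lies in the closure of $\cQ(6,2)$. By Theorem~\ref{thm:boundary} and Corollary~\ref{cor:occur}, the configuration occurs in $\cQ(6,2)$. Both lifts of the boundary circle bound in $\widehat C$, so $W_{\widehat C}$ consists of classes without residues. It has dimension one by the count above, and the configuration is generic.
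\end{example}

\end{document}
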